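\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \B {\mathcal{B}}
\def \F {\mathcal{F}}
\def \Ind {{\rm Ind}}
\def \rms {{\rm s}}

\begin{document}
\title[Syndetic independence]{Non-existence of syndetic independence
by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short and self-contained proof is given of the theorem of Huang, Li and
Ye that a non-trivial minimal topological dynamical system cannot be
\{syndetic\}-independent of order $2$. It uses only the pigeonhole principle
and compactness.

Moreover, the same count yields their theorem on forbidden words with a
logarithmic bound in place of a linear one, and their non-existence theorem
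for measurable dynamics is proved without ergodic decomposition.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a {\it topological dynamical system} (t.d.s.) is a pair
$(X,T)$, where $X$ is a nonempty compact metrizable space and $T:X\to X$ is a
continuous surjection. It is {\it minimal} if every forward orbit is dense.
A set $F$ of times is an {\it independence set} for two subsets $V_0,V_1$ of
$X$ if every finite itinerary through $V_0$ and $V_1$, prescribed at times in
$F$, is followed by some point. Kerr and Li \cite{KL} showed that the size of
such sets governs positive entropy, nullness and tameness.

Minimal systems can have large independence sets. Answering a question of
Blanchard \cite{B}, Glasner and Weiss \cite{GW2} found non-trivial minimal
systems with uniformly positive entropy. In such a system any two nonempty
open sets have an independence set of positive density \cite{HY, KL}. Huang,
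Li and Ye \cite[Theorem 5.11]{HLY} proved that positive density cannot be
improved to bounded gaps: {\it no non-trivial minimal t.d.s. is
\{syndetic\}-independent of order $2$}. This is the theorem we reprove. Their
proof passes to a zero-dimensional extension, codes it by a subshift, and
applies a theorem on forbidden words \cite[Theorem 5.12]{HLY}. The last step
carries the difficulty, and takes up the appendix of \cite{HLY} with several
inductive estimates on sets of non-extendable words.

The theorem can also be deduced from work on interpolation sets. Glasner and
Weiss \cite{GW1} showed that the interpolation sets for the algebra generated
by the minimal functions on $\Z$ are those which are not piecewise syndetic,
and Glasner, Tsankov, Weiss and Zucker \cite[Section 10]{GTWZ} extended this
to countable groups. Koutsogiannis, Le, Moreira, Pavlov and Richter
\cite{KLMPR} point out that the function constructed in \cite{GW1} takes only
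two values, which is what an independence set for two sets requires. (Our
knowledge of that construction comes from their account, and we have not
compared it with our argument step by step.) A third route is to prove the
theorem on forbidden words by the Lov\'asz local lemma \cite{EL}, the tool
used by Bernshteyn \cite{Ber} for the related theorem on Bernoulli
disjointness.

We use none of these results. From \cite{HLY} we keep the strategy, which is
to prescribe an itinerary on $F$ in which one fixed word can never occur. The
simplification is to cut time into intervals of a fixed length $L$, and to
let each interval rule out the $L$ starting times in the interval before it.
An interval then has to avoid only $L$ patterns, while it carries
exponentially many. As the intervals are disjoint, the choices do not
interact, so no induction or local lemma is needed. The argument also runs
directly in $X$, with no extension or coding. Writing patterns on disjoint
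blocks is of course a familiar device in symbolic dynamics, see for instance
\cite[Section 2]{GTWZ}.

Section 2 fixes the definitions, and Section 3 contains the whole proof of
the theorem. Section 4 gives a short proof of its measurable counterpart
\cite[Theorems 6.8 and 6.9]{HLY}. In the Appendix the theorem on forbidden
words, although no longer needed, is recovered with a better bound. The
characterizations of weak mixing and of completely positive entropy in
\cite{HLY} are not revisited.

We write $\Z_+=\{0,1,2,\dots\}$ and $\N=\{1,2,\dots\}$. Intervals of times
are intervals of $\Z_+$, and the length of such an interval is its
cardinality.

\section{Preliminary}

A set $F\subseteq \Z_+$ is {\it syndetic} if for some $\ell\in\N$ it meets
every interval of length $\ell$. It is {\it thick} if it contains arbitrarily
long intervals, and {\it piecewise syndetic} if it is the intersection of a
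thick set and a syndetic set. The family of syndetic sets is denoted by
$\F_{\rms}$.

A {\it measurable dynamical system} (m.d.s.) $(X,\B,\mu,T)$ consists of a
standard Borel probability space and a measure-preserving map $T:X\to X$,
which need not be invertible or ergodic. It is {\it non-periodic} if
$\mu(\{x:T^nx=x\})=0$ for all $n\in\N$. A t.d.s. is {\it non-trivial} if it
has at least two points, and a m.d.s. is {\it non-trivial} if $0<\mu(E)<1$
for some $E\in\B$.

\begin{de}[\cite{KL, HLY}]
For subsets $A_1,\dots,A_k$ of a t.d.s., let $\Ind(A_1,\dots,A_k)$ consist of
the sets $F\subseteq\Z_+$ such that
$$\bigcap_{j\in J}T^{-j}A_{s(j)}\neq\emptyset$$
whenever $J\subseteq F$ is finite and nonempty and $s:J\to\{1,\dots,k\}$. The
system is {\it $\F_{\rms}$-independent of order $k$} if
$\Ind(A_1,\dots,A_k)$ contains a syndetic set for all nonempty open
$A_1,\dots,A_k$.

For a m.d.s. the definitions are the same, except that the intersections
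above are required to have positive measure, and sets of positive measure
take the place of nonempty open sets.
\end{de}

\section{Non-existence: topological case}

In this section we prove the main theorem. Its first assertion contains
\cite[Lemma 5.13]{HLY}, and its second is \cite[Theorem 5.11]{HLY}.

\begin{thm}\label{top:thm}
If $V_0,V_1$ are disjoint closed subsets of a minimal t.d.s. $(X,T)$, then
$\Ind(V_0,V_1)$ contains no syndetic set. Consequently, a non-trivial minimal
t.d.s. is never $\F_{\rms}$-independent of order $2$.
\end{thm}

\begin{proof}
Suppose that $F\in\Ind(V_0,V_1)$ meets every interval of length $\ell$. Take
a positive multiple $L$ of $\ell$ with $2^{L/\ell}>L$. Fix $x\in X$. Since
$V_0\cap V_1=\emptyset$, for each $0\le i<2L$ there is $a(i)\in\{0,1\}$ with
$T^ix\notin V_{1-a(i)}$. Then
$$U=\{z\in X: T^iz\notin V_{1-a(i)}\text{ for all }0\le i<2L\}$$
is open and contains $x$.

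For $r\in\Z_+$ set $I_r=[rL,(r+1)L)$ and $F_r=F\cap I_{r+1}$. Note that
$0<j-n<2L$ for $j\in F_r$ and $n\in I_r$. As $|F_r|\ge L/\ell$, there are
more than $L$ maps $F_r\to\{0,1\}$. Choose one, $s_r$, which differs from
each of the $L$ maps
$$j\mapsto a(j-n),\qquad n\in I_r.$$
The $F_r$ are pairwise disjoint subsets of $F$, so by independence and
compactness there is $y\in X$ with $T^jy\in V_{s_r(j)}$ for all $r\in\Z_+$
and $j\in F_r$.

Let $n\in\Z_+$, say $n\in I_r$. By the choice of $s_r$, some $j\in F_r$ has
$s_r(j)=1-a(j-n)$. Thus $T^{j-n}(T^ny)\in V_{1-a(j-n)}$, and so
$T^ny\notin U$. Hence the orbit of $y$ misses $U$, contradicting minimality.

For the second assertion, apply the first to disjoint closed neighborhoods of
two distinct points. An independence set for their interiors is also one for
the neighborhoods themselves.
\end{proof}

The itinerary above depends on the system only through the word $a$, for
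which there are finitely many possibilities. So one itinerary can defeat all
minimal systems at once. This recovers the consequence of \cite{GW1} recorded
in \cite{KLMPR}.

\begin{rem}
For each piecewise syndetic $F\subseteq\Z_+$ there is $\eta:F\to\{0,1\}$ with
the following property. If $V_0,V_1$ are disjoint closed subsets of a minimal
t.d.s. $(X,T)$, then no $y\in X$ satisfies $T^jy\in V_{\eta(j)}$ for all
$j\in F$. In particular, $F\notin\Ind(V_0,V_1)$.
\end{rem}

\begin{proof}
Write $F$ as the intersection of a thick set with a set meeting every
interval of length $\ell$, and define $L$, $I_r$ and $F_r$ as above. The set
of $r$ with $|F_r|\ge L/\ell$ is thick. Hence it contains pairwise disjoint
intervals $R_{a,q}$ of length $q$, indexed by $a\in\{0,1\}^{[0,2L)}$ and
$q\in\N$. For $r\in R_{a,q}$ let $\eta|_{F_r}$ be the map $s_r$ chosen above
for the word $a$, and set $\eta=0$ on the rest of $F$.

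Suppose that $y$ exists, and define $a$ and $U$ from $x=y$. As before,
$T^ny\notin U$ for $n\in\bigcup_{r\in R_{a,q}}I_r$, which is an interval of
length $qL$. For large $q$ this is impossible, since by minimality and
compactness finitely many of the sets $T^{-i}U$ cover $X$.
\end{proof}

\section{Non-existence: measurable case}

In this section we reprove \cite[Theorems 6.8 and 6.9]{HLY}. The proof given
there for non-ergodic systems relies on the ergodic decomposition, a
measurable selection theorem and the Lusin--Souslin theorem.

\begin{thm}\label{meas:thm}
Let $(X,\B,\mu,T)$ be a m.d.s.
\begin{enumerate}
\item If it is non-periodic and $\varepsilon>0$, then some $A\in\B$ with
$\mu(A)>1-\varepsilon$ has no syndetic set in $\Ind(A)$.
\item If it is non-trivial, then it is not $\F_{\rms}$-independent of
order $2$.
\end{enumerate}
\end{thm}

We need a small set which every orbit enters within a bounded time. Its
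existence is a standard weak form of the Rokhlin lemma. We include a proof,
by the usual device of ordering the space, to cover non-invertible maps.

\begin{lem}\label{sweep:lem}
For a non-periodic m.d.s. and $\delta>0$ there are $B\in\B$ and $N\in\N$ such
that $\mu(B)<\delta$ and $\bigcup_{i=0}^{N-1}T^{-i}B=X$.
\end{lem}

\begin{proof}
Fix a Borel injection $\varphi:X\to[0,1]$ and set
$f=\inf_{i\ge0}\varphi\circ T^i$. For each $n\in\N$ one has
$f\circ T^n\ge f$, with equality a.e. because the integrals agree. Let
$C=\{\varphi=f\}$. For a.e. $x\in C\cap T^{-n}C$ we get
$\varphi(T^nx)=f(T^nx)=f(x)=\varphi(x)$, that is, $T^nx=x$. So
$\mu(C\cap T^{-n}C)=0$ for all $n\in\N$, and Poincar\'e recurrence gives
$\mu(C)=0$.

The sets $\{\varphi<f+t\}$ decrease to $C$ as $t\downarrow0$. Fix $t>0$ such
that $D=\{\varphi<f+t\}$ has measure less than $\delta/2$. Every orbit enters
$D$, since for each $x$ there is $i\in\Z_+$ with
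$\varphi(T^ix)<f(x)+t\le f(T^ix)+t$. Therefore
$R=X\setminus\bigcup_{i=0}^{N-1}T^{-i}D$ has measure less than $\delta/2$ for
large $N$, and we may take $B=D\cup R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{meas:thm}]
(1). For each $\ell\in\N$ let $B_\ell$ and $N_\ell$ be given by
Lemma~\ref{sweep:lem} with $\delta=\varepsilon/(\ell2^\ell)$. Set
$$A=X\setminus\bigcup_{\ell\in\N}\bigcup_{i=0}^{\ell-1}T^{-i}B_\ell,$$
so that $\mu(A)>1-\varepsilon$. Suppose that $F$ meets every interval of
length $\ell$. For any $x\in X$ there is $n\in[\ell,\ell+N_\ell)$ with
$T^nx\in B_\ell$, and there is $j\in F\cap(n-\ell,n]$. Then
$T^jx\in T^{-(n-j)}B_\ell$, so $T^jx\notin A$. Thus
$\bigcap_{j\in F\cap[0,\ell+N_\ell)}T^{-j}A=\emptyset$, and
$F\notin\Ind(A)$.

(2). If the system is non-periodic, apply (1) with $\varepsilon=1/2$ and note
that $\Ind(A,A)=\Ind(A)$. Otherwise $P=\{x:T^nx=x\}$ has positive measure for
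some $n\in\N$. Take $E\in\B$ with $0<\mu(E)<1$, and let $A$ be one of
$P\cap E$ and $P\setminus E$ having positive measure. Then $0<\mu(A)<1$. If
$j<j'$ are congruent modulo $n$, then $T^{-j}A\subseteq T^{-j'}A$. Hence
every member of $\Ind(A,X\setminus A)$ has at most $n$ elements.
\end{proof}

\section{Appendix}

Here we apply the count of Section 3 to forbidden words. Write
$\Lambda_p=\{0,1,\dots,p-1\}$.

\begin{thm}\label{words:thm}
Let $p,\ell,k,m\in\N$ satisfy $p^k>k\ell$ and $m\ge 2k-1$. For each
$n\in\Z_+$ let $A_n\subseteq\Lambda_p^m$ have at most $\ell$ elements. Then
some $x\in\Lambda_p^{\Z_+}$ satisfies $x[n,n+m-1]\notin A_n$ for all
$n\in\Z_+$.
\end{thm}

\begin{proof}
For $r\in\Z_+$ set $I_r=[rk,(r+1)k)$ and $J_r=I_r+(k-1)$. Then
$J_r\subseteq[n,n+m-1]$ for every $n\in I_r$. Place each word of $A_n$, for
$n\in I_r$, on $[n,n+m-1]$ and restrict it to $J_r$. This gives at most
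$k\ell<p^k$ patterns on $J_r$, so we can choose $x|_{J_r}$ different from all
of them. The $J_r$ are pairwise disjoint, so these choices extend to a point
$x$, which is as required.
\end{proof}

For $p\ge2$ one may take $k=2\ell$, because
$p^{2\ell}\ge 2^\ell\cdot2^\ell>2\ell\cdot\ell$. Thus $m\ge4\ell-1$ suffices,
which contains \cite[Theorem 5.12]{HLY}, where $m\ge4\ell+2$. For fixed $p$
and $\ell\to+\infty$, the least admissible $k$ shows that
$m\ge(2+o(1))\log_p\ell$ suffices. This is the right order of growth, since
all words can be forbidden when $p^m\le\ell$. The local lemma gives a better
constant, but the block count needs no probability.

\begin{thebibliography}{99}

\bibitem{Ber} A. Bernshteyn, {\it A short proof of Bernoulli disjointness via
the local lemma}, Proc. Amer. Math. Soc. {\bf 148} (2020), 5235--5240.

\bibitem{B} F. Blanchard, {\it A disjointness theorem involving topological
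entropy}, Bull. Soc. Math. France {\bf 121} (1993), 465--478.

\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz, {\it Problems and results on
$3$-chromatic hypergraphs and some related questions}, in: Infinite and
Finite Sets, Vol. II, North-Holland, Amsterdam, 1975, 609--627.

\bibitem{GTWZ} E. Glasner, T. Tsankov, B. Weiss and A. Zucker, {\it Bernoulli
disjointness}, Duke Math. J. {\bf 170} (2021), 615--651.

\bibitem{GW1} S. Glasner and B. Weiss, {\it Interpolation sets for
subalgebras of $l^\infty(\Z)$}, Israel J. Math. {\bf 44} (1983), 345--360.

\bibitem{GW2} E. Glasner and B. Weiss, {\it Strictly ergodic, uniform
positive entropy models}, Bull. Soc. Math. France {\bf 122} (1994), 399--412.

\bibitem{HLY} W. Huang, H. Li and X. Ye, {\it Family independence for
topological and measurable dynamics}, Trans. Amer. Math. Soc. {\bf 364}
(2012), 5209--5242; arXiv:0908.0574. Statement numbers refer to the version
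dated August 24, 2010.

\bibitem{HY} W. Huang and X. Ye, {\it A local variational relation and
applications}, Israel J. Math. {\bf 151} (2006), 237--279.

\bibitem{KL} D. Kerr and H. Li, {\it Independence in topological and
$C^*$-dynamics}, Math. Ann. {\bf 338} (2007), 869--926.

\bibitem{KLMPR} A. Koutsogiannis, A. N. Le, J. Moreira, R. Pavlov and
F. K. Richter, {\it Interpolation sets for dynamical systems},
arXiv:2401.15339.

\end{thebibliography}

\end{document}
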